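# Fundamental positivity of genomic Schur functions by deleting one gene

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pechenik proved that the genomic Schur function $U_\lambda$ is a finite positive sum of fundamental quasisymmetric functions. We give a short inductive proof directly from the definitions. Deleting the last gene of a tableau expresses $U_\lambda$ through two operators, each of which sends a fundamental function to a fundamental function. The proof needs no auxiliary family of tableaux. Iterating the recursion gives both of Pechenik's explicit formulas.

## 1. The theorem and its history

We identify a nonempty partition $\lambda$ with its Young diagram, drawn with the longest row on top. A *semistandard tableau* labels the boxes with positive integers, weakly increasing along rows and strictly increasing down columns. The boxes with a given label lie in distinct columns, so they can be listed from left to right.

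A *genomic tableau* [PY1, PY2] is a semistandard tableau in which each of these lists is cut into consecutive runs, called *genes*, such that no gene has two boxes in one row. Its *weight* $\operatorname{wt}(T)=(a_1,a_2,\dots)$ records the number $a_i$ of genes labelled $i$. Put $x^T=x_1^{a_1}x_2^{a_2}\cdots$. The *genomic Schur function* is
$$U_\lambda=\sum_T x^T,$$
summed over the genomic tableaux of shape $\lambda$. (For the empty partition, $U_\varnothing=1$ and there is nothing to prove.)

For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $m$, let $\operatorname{set}(\alpha)$ be the set of partial sums $\alpha_1+\dots+\alpha_r$ with $1\le r<\ell$. Gessel's *fundamental quasisymmetric function* [Ge] is
$$F_\alpha=\sum_{\substack{1\le i_1\le\dots\le i_m\\ i_k<i_{k+1}\text{ for }k\in\operatorname{set}(\alpha)}}x_{i_1}\cdots x_{i_m}.\tag{1}$$

Pechenik and Yong [PY2] showed that $U_\lambda$ is symmetric but not always Schur-positive. The main theorem of [P] is the following.

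**Theorem 1** (Pechenik [P, Theorem 1.5]). *For every partition $\lambda$, the function $U_\lambda$ is a finite sum of fundamental quasisymmetric functions, with repetitions allowed.*

Pechenik also described the summands in two ways.

- A *gapless increasing tableau* $S$ has strictly increasing rows and columns, and its set of entries is $\{1,\dots,m\}$ for some $m$. A number $k$ is a *descent* if some $k+1$ lies in a lower row than some $k$. Let $\operatorname{Des}(S)$ be the composition $\alpha$ of $m$ for which $\operatorname{set}(\alpha)$ is the set of descents.
- A genomic tableau is *quasi-Yamanouchi* if, for every label $i>1$ that occurs, some $i$ lies weakly left of some $i-1$. Its weight is then a composition, once trailing zeros are dropped.

**Theorem 2** (Pechenik [P, Theorems 3.4 and 2.2]).

(a) *$U_\lambda=\sum_S F_{\operatorname{Des}(S)}$, summed over the gapless increasing tableaux of shape $\lambda$.*

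(b) *$U_\lambda=\sum_Q F_{\operatorname{wt}(Q)}$, summed over the quasi-Yamanouchi genomic tableaux of shape $\lambda$. In the variables $x_1,\dots,x_n$, the sum may be restricted to those $Q$ with all labels at most $n$.*

### Previous proofs

The proof in [P] adapts an argument of Assaf and Searles [AS]. It defines an iterative relabelling procedure, *regularization*, and shows that this gives a well-defined map onto the quasi-Yamanouchi tableaux. It then determines each fibre of the map by constructing a unique preimage of every admissible weight. This gives Theorem 2(b), and hence Theorem 1.

Theorem 2(a) is then deduced using a second map, *$K$-standardization*, and its inverse. These come from the bijection between genomic tableaux and "Pieri-filled" increasing tableaux in [PY2, Theorem 2.4]. One could instead start from that bijection and imitate Gessel's expansion of a Schur function. That route requires proving the bijection and translating the Pieri condition into descents.

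Later work on $0$-Hecke modules [KY, K] takes Theorem 2(a) as the definition of $U_\lambda$. I know of no other published proof of Theorem 1.

### What is new

The contribution of this note is the recursion (3) below and the resulting proof of Theorem 1, all of which is in Section 2. That proof uses no regularization, standardization, quasi-Yamanouchi tableaux, increasing tableaux or Pieri fillings, and it relies on no earlier result. In place of constructing a map on whole tableaux and finding its fibres, it answers one local question: which labels can one additional gene receive?

Section 3 reads both parts of Theorem 2 off the same recursion. Section 4 gives a by-product, a more compact formula indexed by standard Young tableaux. All the proofs also apply word for word to skew shapes.

## 2. Proof of Theorem 1

For a nonconstant monomial $M$ in which the largest index of a variable is $i$, put
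$$AM=M\sum_{j\ge i}x_j,\qquad BM=M\sum_{j>i}x_j,$$
and apply $A$ and $B$ to series term by term. (These are special cases of the restricted products studied by Grinberg [Gr].) Each operator appends one index to the sum (1), so
$$AF_\alpha=F_{(\alpha_1,\dots,\alpha_{\ell-1},\,\alpha_\ell+1)},\qquad BF_\alpha=F_{(\alpha_1,\dots,\alpha_\ell,\,1)}.\tag{2}$$

A *corner* of $\lambda$ is a box with no box directly below it or directly to its right. Corners lie in distinct rows and columns, and deleting any set of them leaves a diagram. For sets of boxes, write $D\prec C$ if every box of $D$ is in a column strictly left of every box of $C$.

The *last gene* of a genomic tableau is the rightmost gene with the largest label. It consists of corners. Indeed, a box directly below one of its boxes would have a larger label. A box directly to the right would have the same label, so it would be a second box of the last gene in that row.

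For a nonempty set $C$ of corners of $\lambda$, let $U_{\lambda,C}$ be the part of $U_\lambda$ coming from tableaux with last gene $C$. Then $U_\lambda=\sum_C U_{\lambda,C}$. If $C=\lambda$, then $U_{\lambda,C}=x_1+x_2+\cdots=F_{(1)}$.

Otherwise, deleting the last gene $C$ leaves a genomic tableau of the nonempty shape $\lambda\setminus C$. Conversely, let $T$ be any genomic tableau of that shape, with last gene $D$ labelled $i$. To adjoin $C$ as the new last gene, we must give it a label $j\ge i$.

- Every $j>i$ works, because $C$ consists of corners.
- The label $j=i$ works exactly when $D\prec C$. This is necessary for $C$ to be last. When it holds, $C$ lies strictly right of every $i$ in $T$, so columns stay strictly increasing and genes stay consecutive runs.

The extensions of $T$ therefore contribute $Ax^T$ if $D\prec C$, and $Bx^T$ otherwise. Summing over $T$ gives
$$\boxed{\;U_{\lambda,C}=\sum_{D\prec C}A\,U_{\lambda\setminus C,\,D}\;+\;\sum_{D\not\prec C}B\,U_{\lambda\setminus C,\,D}\;}\tag{3}$$
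where $D$ runs over the nonempty sets of corners of $\lambda\setminus C$. By (2) and induction on $|\lambda|$, each $U_{\lambda,C}$ is a finite sum of fundamental functions. Hence so is $U_\lambda$. $\qquad\blacksquare$

**Example.** Let $\lambda=(2,1)$. The last gene is the upper corner, the lower corner, or both. These cases contribute $AF_{(1,1)}$, $BF_{(2)}$ and $BF_{(1)}$ respectively, so
$$U_{(2,1)}=F_{(1,2)}+F_{(2,1)}+F_{(1,1)}.$$

## 3. Proof of Theorem 2

Iterate (3) until one gene remains. The resulting terms are indexed by the ordered partitions $(C_1,\dots,C_m)$ of $\lambda$ into nonempty sets such that each $C_k$ consists of corners of $C_1\cup\dots\cup C_k$.

Write $k$ in the boxes of $C_k$. The corner condition says exactly that rows and columns strictly increase. So these ordered partitions are the gapless increasing tableaux $S$ of shape $\lambda$.

The term of $S$ is obtained from $F_{(1)}$ by applying, for $k=1,\dots,m-1$ in turn, the operator $A$ if $C_k\prec C_{k+1}$ and the operator $B$ otherwise. By (2),
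$$U_\lambda=\sum_S F_{\alpha(S)},\tag{4}$$
where $\alpha(S)$ is the composition of $m$ with $\operatorname{set}(\alpha(S))=\{k: C_k\not\prec C_{k+1}\}$. Each part of Theorem 2 is a description of these compositions.

**(a)** Let $d\in C_k$ and $c\in C_{k+1}$. The box $c$ is not weakly northwest of $d$, because its entry is larger. Nor is it strictly southeast of $d$: the box in the row of $d$ and the column of $c$ would then have an entry strictly between $k$ and $k+1$. So $c$ is weakly left of $d$ if and only if it is in a lower row. Thus $C_k\not\prec C_{k+1}$ if and only if $k$ is a descent, and $\alpha(S)=\operatorname{Des}(S)$.

**(b)** The term of $S$ enumerates the genomic tableaux built by adjoining the genes $C_1,\dots,C_m$ in turn. By Section 2, their labels $i_1\le\dots\le i_m$ are subject only to the condition that $i_k<i_{k+1}$ when $C_k\not\prec C_{k+1}$.

Whenever $i_k<i_{k+1}$, the rightmost box labelled $i_k$ is in $C_k$, and the leftmost box labelled $i_{k+1}$ is in $C_{k+1}$. So the tableau is quasi-Yamanouchi exactly when $i_1=1$ and every increase $i_k<i_{k+1}$ has size $1$ and satisfies $C_k\not\prec C_{k+1}$. Exactly one labelling does this, namely the one taking the smallest permitted label at every step. Its weight is $\alpha(S)$. Thus (4) is the sum in (b).

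Finally, set $x_j=0$ for $j>n$. This kills $F_{\operatorname{wt}(Q)}$ exactly when $\operatorname{wt}(Q)$ has more than $n$ parts, that is, when $Q$ has a label greater than $n$. $\qquad\blacksquare$

**Remark.** The tableau $S$ that records the successive deletions from a genomic tableau is its $K$-standardization in the sense of [PY2]. The fibres of that map are therefore a consequence of the argument in Section 2.

## 4. A by-product: a sum over standard Young tableaux

This section is not needed for Theorems 1 and 2. It shows that the operators let us collect the terms of (4) into products. The grouping we use, by subsets of ascents, was employed by Pressey, Stokke and Visentin [PSV] to count rectangular increasing tableaux.

Let $P$ be a standard Young tableau of shape $\lambda$, let $N=|\lambda|$, and let $b_t$ be the box containing $t$. For $1\le t<N$, put
$$K_t(P)=\begin{cases}B&\text{if $b_{t+1}$ is in a lower row than $b_t$},\\ A&\text{if they are in the same row},\\ 1+A&\text{if $b_{t+1}$ is in a higher row than $b_t$}.\end{cases}$$
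Here $1$ is the identity operator. In the third case, call $t$ an *ascent*.

**Corollary 3.** *Summing over the standard Young tableaux $P$ of shape $\lambda$,*
$$U_\lambda=\sum_P K_{N-1}(P)\cdots K_1(P)\,F_{(1)}.$$

Replacing each $1+A$ by $A$ extracts the top-degree part, which is Gessel's expansion of the Schur function $s_\lambda$.

*Proof.* Given a gapless increasing tableau $S=(C_1,\dots,C_m)$, number the boxes of $C_1$ from left to right, then those of $C_2$, and so on. This gives a standard Young tableau $P$. Let $J$ be the set of $t$ for which $b_t$ and $b_{t+1}$ lie in the same $C_k$. The corners of a diagram rise from left to right, so $J$ consists of ascents.

Conversely, take any $P$ and any set $J$ of its ascents, and cut the list $b_1,\dots,b_N$ after each $t\notin J$. At an ascent, $b_{t+1}$ is strictly northeast of $b_t$, so no block has two boxes in one row or column. The blocks therefore form a gapless increasing tableau. The two constructions are mutually inverse.

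Suppose the cut after $t$ separates $C_k$ from $C_{k+1}$. Then $b_t$ is the highest box of $C_k$, and $b_{t+1}$ is the lowest box of $C_{k+1}$. So $k$ is a descent of $S$ exactly when $K_t(P)=B$.

Now expand the product belonging to $P$. Choosing $1$ at the ascents in $J$ and $A$ at the other ascents gives $F_{\operatorname{Des}(S)}$, by (2). Theorem 2(a) completes the proof. $\qquad\blacksquare$

**Example.** For $\lambda=(3,3)$, five standard tableaux give the eleven terms of $U_{(3,3)}$. Tableaux are written row by row.

| $P$ | $K_1,\dots,K_5$ | Contribution |
|---|---|---|
| $123/456$ | $A,\ A,\ B,\ A,\ A$ | $F_{33}$ |
| $124/356$ | $A,\ B,\ 1+A,\ B,\ A$ | $F_{222}+F_{212}$ |
| $125/346$ | $A,\ B,\ A,\ 1+A,\ B$ | $F_{231}+F_{221}$ |
| $134/256$ | $B,\ 1+A,\ A,\ B,\ A$ | $F_{132}+F_{122}$ |
| $135/246$ | $B,\ 1+A,\ B,\ 1+A,\ B$ | $F_{1221}+F_{1211}+F_{1121}+F_{1111}$ |

These are the eleven compositions listed in [P, Section 4].
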